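# Littlewood polynomials with a zero-free annulus of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trivial upper bound for the Mahler measure forces every polynomial of degree $n$ with coefficients $\pm1$ to have a zero within about $(\log n)/n$ of the unit circle. We prove that this order of magnitude is attained. For every large $n$ there is such a polynomial with no zeros in the annulus $|\log|z||\le(\log n)/(12n)$. Erdélyi conjectured that there is always a zero within $O(1/n)$ of the circle. The recent construction of ultraflat Littlewood polynomials refutes that conjecture but gives no rate. Our theorem determines the correct order.

## 1. Introduction

The Mahler measure of $P(z)=c\prod_{k=1}^n(z-z_k)$ is
$$M_0(P):=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log|P(e^{it})|\,dt\right)=|c|\prod_{k=1}^n\max\{1,|z_k|\}.$$
Let $\mathcal K_n$ be the set of polynomials of degree $n$ whose coefficients all have modulus $1$. Let $\mathcal L_n\subset\mathcal K_n$ be the set of Littlewood polynomials, those with coefficients $\pm1$. When $P(0)\ne0$, we measure the distance from the zeros to the unit circle by
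$$d(P):=\min_{1\le k\le n}\big|\log|z_k|\big|.$$
If $P\in\mathcal K_n$, then $\prod|z_k|=1$, and Parseval's formula gives $M_0(P)\le\sqrt{n+1}$. Hence
$$n\,d(P)\le\sum_{k=1}^n\big|\log|z_k|\big|=2\log M_0(P)\le\log(n+1).\tag{1.1}$$
So a large Mahler measure means that the zeros are far from the circle on average. This paper asks whether all of them can be far from it at once.

Erdélyi [5] proved that the Rudin–Shapiro polynomials have Mahler measure of the largest possible order $\sqrt n$. He later found the asymptotic value [6], using the work of Rodgers [10]. The average distance in (1.1) is therefore $(1+o(1))(\log n)/n$ for these polynomials. Nevertheless, a positive proportion of their zeros lie within $O(1/n)$ of the circle [7]. For a random Littlewood polynomial the nearest zero is at distance of order $n^{-2}$ [3].

In [4] Erdélyi showed that there are $P\in\mathcal K_n$ with $d(P)\ge c(\log n)/n$. He conjectured that real signs behave differently, namely that $d(P)=O(1/n)$ for all $P\in\mathcal L_n$.

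The question is tied to flatness. For $P\in\mathcal K_n$ and $0<\varepsilon<1$,
$$\max_{|z|=1}\big||P(z)|^2-(n+1)\big|\le\varepsilon(n+1)\quad\Longrightarrow\quad d(P)\ge\frac{\log(1/\varepsilon)}n.\tag{1.2}$$
Indeed, by the maximum principle, the Laurent polynomial $P(z)\overline{P(1/\bar z)}-(n+1)$ has modulus at most $\varepsilon(n+1)e^{n|\log|z||}$. In $\mathcal K_n$ one can take $\varepsilon=n^{-c}$, by the work of Kahane [8] and of Bombieri and Bourgain [2].

Less is known in $\mathcal L_n$. The flat Littlewood polynomials of Balister, Bollobás, Morris, Sahasrabudhe and Tiba [1] satisfy $d(P)\ge c/n$. The ultraflat Littlewood polynomials constructed by OpenAI [9] allow $\varepsilon\to0$ in (1.2). They give $n\,d(P)\to\infty$ and so disprove Erdélyi's conjecture, but the theorem of [9] provides no rate. To reach the order in (1.1) through (1.2), one would need Littlewood polynomials with $\varepsilon=n^{-c}$, and these are not known to exist. We reach that order by a different route.

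## 2. Main Theorems

Our first theorem is a lower bound for the modulus on a whole annulus.

**Theorem 2.1.** *For every sufficiently large $n$ there is a $P\in\mathcal L_n$ such that*
$$|P(z)|\ge\frac{\sqrt n}{(\log n)^3}\,|z|^{n/2}\qquad\text{whenever}\qquad\big|\log|z|\big|\le\frac{\log n}{12n}.$$

Together with (1.1), it determines the order of the widest zero-free annulus.

**Theorem 2.2.** *For every sufficiently large $n$,*
$$\frac{\log n}{12n}\le\max_{P\in\mathcal L_n}d(P)\le\frac{\log(n+1)}n.$$

We do not determine the best constant. If zero coefficients are allowed, the problem becomes easy and (1.1) is asymptotically sharp.

**Theorem 2.3.** *For every sufficiently large $n$ there is a polynomial $P$ of degree $n$, with coefficients in $\{-1,0,1\}$ and $P(0)=1$, such that $d(P)\ge(\log n-3\log\log n)/n$.*

For Theorem 2.3 we put a short flat block in the middle and pad it with zeros. For Theorem 2.1 the padding must consist of signs, and it then carries almost all of the $L_2$ norm.

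We take the padding from a smoothed square wave with slowly increasing frequency. Its contribution is concentrated on a small number of short disjoint arcs, and elsewhere the flat block dominates. At each point of one of these arcs, the main contribution of the padding lies in a known half-plane. We add a sum of Gaussian wave packets with very small coefficients. This sum lies in the same half-plane, dominates the flat block on the arc, and has the argument of the flat block at both ends of the arc. Random rounding then produces signs.

Quadratic phases and random rounding are classical in this subject, and both are used in [8]. As far as we are aware, nearly two-valued periodic functions with separated harmonics, sampled along quadratic phases, also underlie [9]. No result of [9] is used here.

## 3. Lemmas

Throughout, $n$ is large, $L:=\log n$, and $e(x):=\exp(2\pi ix)$. Implied constants are absolute, and every $o(1)$ is uniform as $n\to\infty$. A quantity is called *negligible* if it is $O(n^{-10})$. In particular, a sum of $n^{O(1)}$ terms of size $n^{O(1)}e^{-L^2}$ is negligible.

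We write $z=e(\zeta)$, so that the annulus of Theorem 2.1 corresponds to the strip
$$\Omega:=\{\zeta=\theta+iy:\ 2\pi|y|\le L/(12n)\}.$$
Let
$$I:=\{k\in\mathbb Z:-\lfloor n/2\rfloor\le k\le n-\lfloor n/2\rfloor\},\qquad V:=2n^{1/24}.$$
Then
$$V^{-1}\le|e(\tau\zeta)|\le V,\qquad\zeta\in\Omega,\quad\tau\in\mathbb R,\quad|\tau|\le n/2+1.\tag{3.1}$$

Our first lemma is the main theorem of [1] in centered form, with an immediate consequence.

**Lemma 3.1.** *There are absolute constants $c_1,c_2>0$ such that for every integer $\ell\ge1$ there is a sum $\Lambda(\zeta)=\sum_{|k|\le\ell}\lambda_ke(k\zeta)$, with $\lambda_k=\pm1$, satisfying*
$$c_1\sqrt\ell\le|\Lambda(\theta)|\le c_2\sqrt\ell,\qquad\theta\in\mathbb R.$$
*Moreover, for $\zeta\in\mathbb C$ and $\theta\in\mathbb R$,*
$$|\Lambda(\zeta)-\Lambda(\theta)|\le c_2\sqrt\ell\,\big(e^{2\pi\ell|\zeta-\theta|}-1\big).\tag{3.2}$$

*Proof of Lemma 3.1.* The first statement is proved in [1]. Bernstein's inequality gives $|\Lambda^{(r)}(\theta)|\le(2\pi\ell)^rc_2\sqrt\ell$ for every $r$. Taylor's formula then gives (3.2). ∎

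The next lemma is the standard random rounding argument, carried out on the strip.

**Lemma 3.2.** *Let $x_k\in[-1,1]$ for $k\in I$, and suppose that $\sum_{k\in I}(1-x_k^2)\le\sigma^2$, where $\sigma\ge\sqrt L$. Then there are signs $\varepsilon_k=\pm1$ such that*
$$\sum_{k\in I}(\varepsilon_k-x_k)e(k\zeta)=O\big(V\sigma\sqrt L\big),\qquad\zeta\in\Omega.$$

*Proof of Lemma 3.2.* Choose the signs independently, with $\varepsilon_k$ of mean $x_k$. Fix $\zeta\in\Omega$. By (3.1), the summands are bounded by $2V$, and their variances add up to at most $V^2\sigma^2$.

Apply Bernstein's probability inequality to the real and imaginary parts. If $C$ is a large absolute constant, the sum exceeds $CV\sigma\sqrt L$ in modulus with probability at most $n^{-10}$. Take a union bound over an $n^{-3}$-net, of size $O(n^6)$, in one period of $\Omega$. The derivative of the sum is $O(n^2V)$ on $\Omega$, so the estimate extends from the net to the strip. ∎

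In the rest of this section we use the parameters
$$A:=\lfloor n^{0.09}\rfloor,\qquad D:=\frac nA,\qquad\beta:=\frac{L^{10}}{D^2},\qquad\ell:=\left\lfloor\frac n{L^5}\right\rfloor,\qquad T:=\frac n2-2LD,$$
and
$$\theta_a:=\frac a{4A},\qquad b_a:=a\beta,\qquad a=1,\dots,A.$$
Let $J:=\{t\in\mathbb R:\ell+LD\le|t|\le T-LD\}$, and define the smooth cutoff
$$E(x):=\frac1D\int_J\exp\big(-\pi(x-t)^2/D^2\big)\,dt.$$
Then $0\le E\le1$, and
$$E(x)\le e^{-\pi\operatorname{dist}(x,J)^2/D^2},\qquad1-E(x)\le e^{-\pi\operatorname{dist}(x,\mathbb R\setminus J)^2/D^2}.\tag{3.3}$$
Consequently $E(k)\le e^{-L^2}$ for $|k|\le\ell$, and $\sum_{k\notin I}E(k)|e(k\zeta)|$ is negligible for $\zeta\in\Omega$.

The following lemma constructs the padding.

**Lemma 3.3.** *There are complex numbers $\gamma_1,\dots,\gamma_A$, with $|\gamma_a|\le1$, such that the real numbers*
$$w_k:=2E(k)\operatorname{Re}\sum_{a=1}^A\gamma_a\,e\big(-k\theta_a-b_ak^2/2\big)$$
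*satisfy $|w_k|\le E(k)$ and*
$$\sum_{k\in I,\ |k|>\ell}(1-w_k^2)=O(LD).$$

*Proof of Lemma 3.3.* Write $\operatorname{sgn}\cos2\pi x\sim2\sum_{a\ge1}q_a\cos2\pi ax$, where $|q_a|\le1/a$ and $2\sum q_a^2=1$. The Fejér mean
$$s(x):=2\sum_{a=1}^A\left(1-\frac a{A+1}\right)q_a\cos2\pi ax$$
satisfies $|s|\le1$. By Parseval's formula,
$$\int_0^1(1-s(x)^2)\,dx\le\sum_{a\le A}\frac4{aA}+\sum_{a>A}\frac2{a^2}=O(L/A).$$
Put $\phi_k:=\phi+k/(4A)+\beta k^2/2$. Averaging over $\phi\in[0,1]$, we find a $\phi$ for which
$$\sum_{k\in I}(1-s(\phi_k)^2)=O(nL/A)=O(LD).$$
Let $\gamma_a:=(1-a/(A+1))\,q_a\,e(-a\phi)$. Then $w_k=E(k)s(\phi_k)$, so
$$1-w_k^2\le(1-E(k)^2)+(1-s(\phi_k)^2).$$
By (3.3), $1-E(k)\le e^{-L^2}$ for all but $O(LD)$ of the $k\in I$ with $|k|>\ell$. The lemma follows. ∎

Next we locate the values taken by a single harmonic of the padding.

**Lemma 3.4.** *Let $b=b_a$ for some $1\le a\le A$, and let*
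$$W(\delta):=\sum_{k\in\mathbb Z}E(k)\,e\big(k\delta-bk^2/2\big).$$
*Suppose that $\delta=u+iy\in\Omega$ and $|u|\le3/4$. If $|u|>bT$, then $W(\delta)$ is negligible. If $|u|\le bT$, then*
$$\operatorname{Re}\left(e\left(\frac18-\frac{u^2}{2b}\right)W(\delta)\right)\ge-O(n^{-10}).$$

*Proof of Lemma 3.4.* By Poisson summation,
$$W(\delta)=\sum_{j\in\mathbb Z}\int_JH_t(\delta-j)\,dt,$$
where
$$H_t(\delta):=\frac1D\int_{\mathbb R}e^{-\pi(x-t)^2/D^2}e\big(x\delta-bx^2/2\big)\,dx.$$
Put $X:=bD^2\ge L^{10}$ and $v=v_1+iv_2:=(\delta/b-t)/D$. Evaluating the Gaussian integral gives
$$H_t(\delta)=e\left(\frac{\delta^2}{2b}\right)(1+iX)^{-1/2}\exp\left(-\frac{\pi v^2}{1-i/X}\right).\tag{3.4}$$
Here $|v_2|=|y|/(bD)\le L^{-9}$. By (3.1), for $t\in J$,
$$|e(\delta^2/(2b))|=e^{-2\pi y(t+Dv_1)}\le Ve^{|v_1|}.$$
It follows that
$$|H_t(\delta)|=O\big(Ve^{-2v_1^2}\big)\qquad\text{if }|v_1|\ge L.\tag{3.5}$$
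These formulas hold for every real $u$, so we may apply them to $\delta-j$.

If $j\ne0$, then $|u-j|\ge|j|/4$. Since $1/b\ge n^2/(A^3L^{10})$, the value of $v_1$ belonging to $\delta-j$ has modulus at least $L|j|$. The terms with $j\ne0$ therefore make a negligible contribution. If $|u|>bT$, then $|v_1|\ge L$ for all $t\in J$, and the term $j=0$ is negligible too.

Finally, let $j=0$ and $|u|\le bT$. By (3.5) we may discard those $t$ for which $|v_1|\ge L$. For the remaining $t$, the three factors in (3.4) have the arguments
$$\frac{\pi u^2}b+O\left(\frac{y^2}b\right),\qquad-\frac\pi4+O\left(\frac1X\right),\qquad O\left(L^{-8}+\frac{L^2}X\right).$$
All the error terms are $o(1)$. Hence $e(1/8-u^2/(2b))H_t(\delta)$ has positive real part. Integration over $t$ finishes the proof. ∎

The last lemma is the key to the proof. It gives a small correction that follows the argument found in Lemma 3.4 and then turns to any prescribed argument on either side.

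**Lemma 3.5.** *Let $b=b_a$ for some $1\le a\le A$, and let $\psi,\psi_+,\psi_-$ be real numbers. There are a function $\Phi:\mathbb R\to\mathbb R$ and complex numbers $g_k$, $k\in\mathbb Z$, with the following properties.*

(i) *$\Phi(u)=\psi+u^2/(2b)$ for $|u|\le bT$, and $e(\Phi(u))=e(\psi_\pm)$ for $\pm u\ge3bT$.*

(ii) *$g_k=O(Vn^{3/2}b)$ for every $k$, and $\sum_{k\notin I}|g_ke(k\delta)|$ is negligible for $\delta\in\Omega$.*

(iii) *Let $G(\delta):=\sum_{k\in\mathbb Z}g_ke(k\delta)$, where $\delta=u+iy\in\Omega$ and $|u|\le3/4$. Then*
$$\operatorname{Re}\big(e(-\Phi(u))G(\delta)\big)\ge\begin{cases}\sqrt n/50&\text{if }|u|\le5bT,\\-O(n^{-10})&\text{in all cases.}\end{cases}$$
*If $|u|\ge5bT+L^4/n$, then $G(\delta)$ is negligible.*

*Proof of Lemma 3.5.* We first define $\Phi$. On $[-bT,bT]$ it is given by (i). We extend it to the right as a $C^1$ function:

- On $[bT,2bT]$, the derivative $\Phi'$ decreases linearly from $T$ to $0$.
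- On $[2bT,3bT]$, the graph of $\Phi'$ is an isosceles triangle. Its area lies in $[0,1)$ and is chosen so that $e(\Phi(3bT))=e(\psi_+)$.
- On $[3bT,\infty)$, we set $\Phi'=0$.

We extend $\Phi$ to the left in the same way, using $\psi_-$. Since $bT^2\ge4$,
$$|\Phi'(u)|\le T,\qquad|\Phi'(u)-\Phi'(u')|\le|u-u'|/b.\tag{3.6}$$

Let $B:=V\sqrt n$. The *packet* with center $u_0$ and width $h$ is the sequence
$$p_k:=Bh\,e\big(\Phi(u_0)-ku_0\big)\exp\big(-\pi h^2(k-\tau)^2\big),\qquad\tau:=\Phi'(u_0).$$
By Poisson summation,
$$\sum_{k\in\mathbb Z}p_ke(k\delta)=\sum_{j\in\mathbb Z}p(\delta-j),$$
where
$$p(\delta):=B\,e\big(\Phi(u_0)+\tau(\delta-u_0)\big)\exp\left(-\frac{\pi(\delta-u_0)^2}{h^2}\right).$$
Let $(g_k)$ be the sum of the following packets.

- *Wide packets.* These have $h=L/D$. Their centers are the integer multiples of $h$ in $[-4bT,4bT]$.
- *Narrow packets.* These have $h=L^3/n$. Their centers are those points $\pm(5bT-mh)$, $m=0,1,2,\dots$, for which $5bT-mh\ge7bT/2$.

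Since $bT\ge L^{10}A/(3D)$, both widths satisfy
$$L^3/n\le h\le bT/(2L).\tag{3.7}$$
There are fewer than $n$ packets, and their widths add up to $O(bT)$. Hence $g_k=O(BbT)=O(Vn^{3/2}b)$.

If $k\notin I$, then $|k|\ge n/2$. For a wide packet, (3.6) gives $|k-\tau|\ge2LD$. For a narrow packet, $\tau=0$. In both cases $h|k-\tau|\ge2L^2$. Also $|e(k\delta)|\le Ve^{h|k-\tau|}$ on $\Omega$. The Gaussian factor in $p_k$ now gives the second assertion of (ii).

We turn to (iii). For every packet,
$$|p(\delta)|=B\,e^{-2\pi y\tau}\exp\left(-\pi\,\frac{(u-u_0)^2-y^2}{h^2}\right),\tag{3.8}$$
and $|y|\le h/L^2$. By (3.1) and (3.8), the terms $p(\delta-j)$ with $j\ne0$ make a negligible contribution to $G(\delta)$. So do the terms $p(\delta)$ with $|u-u_0|\ge Lh$. By (3.7), this accounts for every term when $|u|\ge5bT+L^4/n$.

Now suppose that $|u-u_0|\le Lh$. The argument of $e(-\Phi(u))p(\delta)$ is
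$$2\pi\big(\Phi(u_0)+\tau(u-u_0)-\Phi(u)\big)-\frac{2\pi y(u-u_0)}{h^2}.$$
For a wide packet, the first term is $O(L^2h^2/b)=O(L^{-6})$ by (3.6). For a narrow packet it vanishes, because (3.7) shows that $\Phi$ is constant on $[u_0-Lh,u_0+Lh]$. The second term is $O(L^2/(nh))=O(1/L)$ in both cases. Therefore
$$\operatorname{Re}\big(e(-\Phi(u))p(\delta)\big)\ge(1-o(1))|p(\delta)|.$$
This proves the lower bound asserted in all cases.

If $|u|\le5bT$, then some packet satisfies $|u-u_0|\le h$. For this packet, (3.1) and (3.8) give
$$|p(\delta)|\ge e^{-\pi}B/V=e^{-\pi}\sqrt n.$$
Since $e^{-\pi}>1/25$, the proof is complete. ∎

## 4. Proof of Theorems 2.1, 2.2, and 2.3

*Proof of Theorem 2.1.* Take $\Lambda$ from Lemma 3.1 with $\ell=\lfloor n/L^5\rfloor$, and put $\lambda_k:=0$ for $|k|>\ell$. By (3.2),
$$\Lambda(\zeta)=\Lambda(\theta')+o(\sqrt\ell)\qquad\text{if }\theta'\in\mathbb R\text{ and }|\zeta-\theta'|\le2L^4/n.\tag{4.1}$$
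In particular,
$$(c_1-o(1))\sqrt\ell\le|\Lambda(\zeta)|\le(c_2+o(1))\sqrt\ell,\qquad\zeta\in\Omega.\tag{4.2}$$

Take $\gamma_a$ and $w_k$ from Lemma 3.3. For each $a$, choose real numbers $\psi_a$ and $\psi_{a,\pm}$ such that
$$\gamma_a=|\gamma_a|\,e\left(\psi_a+\frac18\right),\qquad e(\psi_{a,\pm})=\frac{\Lambda(\theta_a\pm5b_aT)}{|\Lambda(\theta_a\pm5b_aT)|}.\tag{4.3}$$
Apply Lemma 3.5 with these numbers and $b=b_a$. Denote the resulting objects by $\Phi_a$, $g_{a,k}$ and $G_a$. Let $W_a$ be the function of Lemma 3.4 with $b=b_a$. Define
$$x_k:=\left(1-\frac1A\right)(\lambda_k+w_k)+2\operatorname{Re}\sum_{a=1}^Ag_{a,k}\,e(-k\theta_a),\qquad k\in I.$$

We first round these numbers to signs. By Lemma 3.5 (ii), the second term in $x_k$ is
$$O\big(Vn^{3/2}\beta A^2\big)=O\big(L^{10}VA^4n^{-1/2}\big)=O\big(n^{-0.098}\big),$$
so its modulus is at most $1/(2A)$. Also $|\lambda_k+w_k|\le1+e^{-L^2}$. Hence
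$$|x_k|\le1,\qquad|x_k-\lambda_k-w_k|\le2/A.$$
For $|k|\le\ell$ we have $|\lambda_k|=1$ and $|w_k|\le e^{-L^2}$. For the other $k\in I$ we use Lemma 3.3. Since $n/A=D$, we obtain
$$\sum_{k\in I}(1-x_k^2)=O(LD).$$
Lemma 3.2 now provides signs $\varepsilon_k$ such that $F(\zeta):=\sum_{k\in I}\varepsilon_ke(k\zeta)$ satisfies
$$F(\zeta)-\sum_{k\in I}x_ke(k\zeta)=O\big(VL\sqrt D\big)=O\big(n^{0.497}\big)=o(\sqrt\ell),\qquad\zeta\in\Omega.$$

Put
$$R_a:=(1-1/A)\,\gamma_aW_a+G_a.$$
By (3.3) and Lemma 3.5 (ii), extending the sums over $k$ from $I$ to $\mathbb Z$ introduces a negligible error. Thus, on $\Omega$,
$$F(\zeta)=\left(1-\frac1A\right)\Lambda(\zeta)+\sum_{a=1}^A\Big(R_a(\zeta-\theta_a)+\overline{R_a(-\bar\zeta-\theta_a)}\Big)+o(\sqrt\ell).\tag{4.4}$$

Let $r_a:=5b_aT+L^4/n$. Then $r_a=O(L^{10}A^3/n)$, so $r_a<1/(8A)$. Suppose that $u+iy\in\Omega$ and $|u|\le3/4$. Lemmas 3.4 and 3.5 show that $R_a(u+iy)$ is negligible if $|u|\ge r_a$. Together with (4.3), they also give
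$$\operatorname{Re}\big(e(-\Phi_a(u))R_a(u+iy)\big)\ge\begin{cases}\sqrt n/50-O(n^{-10})&\text{if }|u|\le5b_aT,\\-O(n^{-10})&\text{in all cases.}\end{cases}\tag{4.5}$$

We claim that
$$|F(\zeta)|\ge\frac{c_1}2\sqrt\ell,\qquad\zeta=\theta+iy\in\Omega.\tag{4.6}$$
The function $F$ has period $1$ and real coefficients, so we may assume that $0\le\theta\le1/2$. Then $1/(4A)\le\theta+\theta_a\le3/4$, and all the conjugated terms in (4.4) are negligible. The points $\theta_a$ are $1/(4A)$ apart, so at most one $a$ satisfies $|\theta-\theta_a|<r_a$. There are three cases.

*Case 1: there is no such $a$.* All the terms $R_a$ in (4.4) are negligible, and (4.6) follows from (4.2).

*Case 2: $u:=\theta-\theta_a$ satisfies $|u|\le5b_aT$ for some $a$.* By (4.2), (4.4) and (4.5),
$$\operatorname{Re}\big(e(-\Phi_a(u))F(\zeta)\big)\ge\frac{\sqrt n}{50}-O(\sqrt\ell).$$
This gives (4.6), because $\ell=o(n)$.

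*Case 3: $u:=\theta-\theta_a$ satisfies $5b_aT<\pm u<r_a$ for some $a$ and some choice of sign.* Put $\theta':=\theta_a\pm5b_aT$. Then $|\zeta-\theta'|\le2L^4/n$. By Lemma 3.5 (i) and (4.3),
$$e(\Phi_a(u))=\Lambda(\theta')/|\Lambda(\theta')|.$$
Hence (4.1), (4.4) and (4.5) give
$$\operatorname{Re}\big(e(-\Phi_a(u))F(\zeta)\big)\ge|\Lambda(\theta')|-o(\sqrt\ell)\ge(c_1-o(1))\sqrt\ell.$$

This proves (4.6). Finally, let
$$P(z):=\sum_{k\in I}\varepsilon_kz^{k+\lfloor n/2\rfloor}\in\mathcal L_n.$$
If $z=e(\zeta)$ with $\zeta\in\Omega$, then
$$|P(z)|=|z|^{\lfloor n/2\rfloor}|F(\zeta)|\ge\frac{c_1}4\sqrt\ell\,|z|^{n/2}\ge\frac{\sqrt n}{L^3}\,|z|^{n/2}$$
for large $n$. ∎

*Proof of Theorem 2.2.* The lower bound follows from Theorem 2.1, and the upper bound is (1.1). ∎

*Proof of Theorem 2.3.* Apply Lemma 3.1 with $\ell:=\lfloor n/L^2\rfloor$. Put $m:=\lfloor n/2\rfloor$ and
$$P(z):=1+z^m\sum_{|k|\le\ell}\lambda_kz^k+z^n.$$
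Suppose that $|\log|z||\le(L-3\log L)/n$. By (3.2), the sum over $k$ has modulus at least $(c_1-o(1))\sqrt n/L$. On the other hand,
$$|z|^{-m}+|z|^{n-m}=O\big(\sqrt n\,L^{-3/2}\big).$$
Hence $z^{-m}P(z)\ne0$ for large $n$. ∎

## 5. Remarks on flatness

By (1.2), any bound $d(P)=o((\log n)/n)$ valid throughout $\mathcal L_n$ would have excluded Littlewood polynomials that are flat with a power saving. Theorem 2.2 shows that no such bound holds.

It does not show that such flat polynomials exist. The polynomials of Theorem 2.1 have Mahler measure at least $\sqrt n/(\log n)^3$, but they are not flat, since most of their $L_2$ norm is carried by short arcs. We leave open whether $\varepsilon=n^{-c}$ is possible in (1.2) for $P\in\mathcal L_n$. We also do not know whether the constant $1/12$ in Theorem 2.2 can be replaced by $1-o(1)$.
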